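# Rigidity and mixing along a sparse set, by coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryzhikov proved that for every set $M\subset\mathbb N$ of density zero there is a rigid probability-preserving transformation that is mixing along $M$. We give a short elementary proof of this theorem and of its stronger interval form. The transformation is the shift on $\{0,1\}^{\mathbb Z}$, and its invariant measure is a limit of laws of moving products of independent coins. No rank-one construction, infinite measure, spectral theory, Gaussian system or Poisson suspension is used.

## 1. The theorem and its background

Let $T$ be an invertible measure-preserving transformation of a probability space $(X,\mu)$. It is *rigid* if there are integers $h_i\to\infty$ such that $\mu(A\triangle T^{h_i}A)\to0$ for every measurable $A$. It is *mixing along* an infinite set $M\subset\mathbb N$ if, for all measurable $A,B$,
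$$\mu(T^mA\cap B)\to\mu(A)\mu(B)\qquad(m\to\infty,\ m\in M).$$

**Theorem** (Ryzhikov [1]). *Let $M\subset\mathbb N$ be infinite. Suppose that either*

1. *$M$ has density zero, or*
2. *there are integers $a_i,L_i\to\infty$ such that $M$ misses $[ka_i,\,ka_i+L_i]$ whenever $1\le k\le i$.*

*Then some rigid transformation of a non-atomic standard probability space is mixing along $M$.*

Case 1 answers a question of Bergelson. Case 2 is Theorem 1 of [1].

**Known proofs.** The proof in [1] has three stages:

- choose the rigidity times;
- build an infinite-measure rank-one transformation by cutting and stacking, and analyse its return times;
- construct its Poisson suspension or Gaussian system, and transfer rigidity and mixing to that system.

The paper also sketches a finite-measure construction based on Adams's staircase technique. Related results, using staircases, towers and Gaussian systems, are due to el Abdalaoui and Adams [2]. The shortest variant I know replaces the second stage by the corresponding spectral measure, a generalized Riesz product of Fejér kernels (see [3] for this standard correspondence). It still builds an auxiliary object and then passes to a Gaussian system. This account is from memory, as I could not search the literature.

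**What is new.** The contribution is the proof. The second and third stages are both replaced by the formula
$$x_n=\prod_{s\in S}\xi_{n+s},$$
where $S\subset\mathbb Z$ is finite and the $\xi_n$ are independent $0$–$1$ coins. If two translates of $S$ almost coincide, the corresponding bits almost always agree, which gives rigidity. Disjoint translates use different coins, which gives mixing. Both statements hold uniformly over the sets $S$ that we use, so they survive a limit.

The choice of rigidity times in Step 1 is Ryzhikov's. Moving products are a classical object, a discrete form of the Boolean model of random sets [4], and here they do the job that Poisson processes do in [1]. Making almost invariant events out of almost invariant finite sets of coins is also a familiar device in the study of amenability.

**Prerequisites.** Let $X=\{0,1\}^{\mathbb Z}$, with the shift $(Tx)_n=x_{n+1}$. Call a subset of $X$ *local* if it depends on finitely many coordinates. We use two textbook facts.

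- Every sequence of Borel probability measures on $X$ has a subsequence that converges on all local sets to a Borel probability measure.
- Local sets determine such a measure, and approximate every measurable set in measure.

## 2. Proof

Either hypothesis implies:

$$\text{for every }R\in\mathbb N\text{ there is }h>R\text{ with }\operatorname{dist}(kh,M)>R\text{ for }1\le|k|\le R.\tag{H}$$

Indeed, for negative $k$ the inequality follows from $h>R$. For positive $k$, in case 1 the finitely many sets $\{h:kh+t\in M\}$, with $1\le k\le R$ and $|t|\le R$, all have density zero, so some $h>R$ lies in none of them. In case 2, take $i\ge R$ with $a_i\ge1$ and $L_i\ge R^2+R$, and put $h=a_i+R$. Then $[kh-R,kh+R]\subset[ka_i,ka_i+L_i]$ for $1\le k\le R$.

### Step 1. Finite sets

For $j=1,2,\dots$ in turn, let $h_j$ be given by (H) with
$$R=R_j:=j+\sum_{i<j}ih_i.$$
In particular $h_j\to\infty$. Put
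$$S_j=\{k_1h_1+\dots+k_jh_j:\ 0\le k_i<i\}.$$

**(a)** *If $i\le j$, then $|S_j\cup(S_j+h_i)|\le(1+1/i)\,|S_j|$.*

Split $S_j$ into maximal arithmetic progressions of difference $h_i$. Each has at least $i$ terms, as one sees by varying $k_i$. Shifting by $h_i$ adds one new point per progression. This proves (a).

**(b)** *If $m\in M$ and $m>R_\ell$, then $|m-d|>\ell$ for all $j$ and all $d\in S_j-S_j$.*

Write $d=\sum_{i\le n}k_ih_i$ with $|k_i|<i$. By adding or deleting zero terms at the end, arrange that $n\ge\ell$ and that either $k_n\ne0$ or $n=\ell$. Then $|m-k_nh_n|>R_n$. This holds by the choice of $h_n$ if $k_n\neq0$, and by the assumption $m>R_\ell$ otherwise. Hence
$$|m-d|>R_n-\sum_{i<n}ih_i=n\ge\ell.$$

### Step 2. Coins

Fix $j$. Let $(\xi_n)_{n\in\mathbb Z}$ be independent $0$–$1$ variables with $\mathbb P(\xi_n=1)=2^{-1/|S_j|}$. Let $\mu_j$ be the law of the sequence
$$x_n=\prod_{s\in S_j}\xi_{n+s}\qquad(n\in\mathbb Z).$$
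The measure $\mu_j$ is shift-invariant, and
$$\mu_j(x_0=1)=\tfrac12.\tag{1}$$

For $i\le j$, (a) gives
$$\mu_j(x_0=x_{h_i}=1)=2^{-|S_j\cup(S_j+h_i)|/|S_j|}\ge2^{-1-1/i}.$$
Together with (1), this yields
$$\mu_j(x_0\ne x_{h_i})\le1-2^{-1/i}\le 1/i.\tag{2}$$

Now let $A,B$ be local sets, both depending on the coordinates in a finite set $I$ of diameter at most $\ell$. The event $x\in A$ depends only on the coins in $I+S_j$. The event $T^mx\in B$ depends only on those in $m+I+S_j$. If $m\in M$ and $m>R_\ell$, these two sets are disjoint by (b). Therefore
$$\mu_j(T^mA\cap B)=\mu_j(A\cap T^{-m}B)=\mu_j(A)\mu_j(B)\qquad(m\in M,\ m>R_\ell).\tag{3}$$

### Step 3. A limit

Let $\mu$ be a subsequential limit of the $\mu_j$. It is shift-invariant. Each instance of (1), (2) and (3) concerns fixed local sets and holds for all large $j$, so it holds for $\mu$.

For $A,B,I$ as above, (3) gives mixing along $M$, and (2) gives
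$$\mu(A\triangle T^{h_i}A)=\mu(A\triangle T^{-h_i}A)\le\sum_{n\in I}\mu(x_n\ne x_{n+h_i})\le\frac{|I|}{i}\longrightarrow0.$$
Both conclusions extend to all measurable sets by approximation. Indeed, changing $A$ and $B$ by sets of measure at most $\varepsilon$ changes each of $\mu(A\triangle T^nA)$, $\mu(T^nA\cap B)$ and $\mu(A)\mu(B)$ by at most $2\varepsilon$, uniformly in $n$.

Finally, $\mu$ has no atoms. If a singleton $A$ had mass $c>0$, then $c\le\frac12$ by (1), and $\mu(T^mA\cap A)\in\{0,c\}$ could not tend to $c^2$ along $M$. ∎

## 3. Complements

The proof of the theorem is complete. We now check that it covers every set $M$ for which the conclusion is true, and that it also gives the other results of [1] on prescribed mixing sets.

**Condition (H) is necessary.** Suppose that $T$ is rigid along $(h_i)$ and mixing along $M$, and let $0<\mu(A)<1$. For fixed $k\ge1$ and $t\in\mathbb Z$, we have $\mu(A\triangle T^{kh_i}A)\le k\,\mu(A\triangle T^{h_i}A)\to0$. Hence
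$$\mu(T^{kh_i+t}A\cap T^tA)\to\mu(A)\ne\mu(A)^2.$$
So $kh_i+t\notin M$ for all large $i$. Applying this to the finitely many pairs with $k\le R$ and $|t|\le R$ gives (H).

**The Fourier formulation** (abstract of [1]). For the measure $\mu$ of Section 2, let $f(x)=2x_0-1$. By Herglotz's theorem there is a probability measure $\sigma$ on the circle with
$$\widehat\sigma(n)=\int f\cdot(f\circ T^n)\,d\mu=1-2\mu(x_0\ne x_n).$$
By (1) and (3), $\widehat\sigma(m)=0$ for every $m\in M$ with $m>R_1=1$. By (2), $\widehat\sigma(h_i)\to1$, and $h_i\notin M$ by construction.

**Non-mixing transformations** ([1, Theorem 2]). *If $\mathbb N\setminus M$ contains arbitrarily long intervals, then some non-mixing transformation is mixing along $M$.*

Here (H) holds with $k$ restricted to $\pm1$. Define $S_j$ using digits $k_i\in\{0,1\}$. Differences then have digits in $\{-1,0,1\}$, so the proof of (b) still applies, and the limit $\mu$ is mixing along $M$. The progressions in (a) have at least two terms, so (a) holds with the factor $3/2$. Thus
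$$\mu(x_0=x_{h_i}=1)\ge2^{-3/2}>\tfrac14=\mu(x_0=1)^2$$
for all $i$, and $T$ is not mixing.

**Actions of $\mathbb Z^r$** ([1, Theorem 4]). *If $M\subset\mathbb Z^r$ has density zero with respect to the cubes $[-N,N]^r$, then some rigid $\mathbb Z^r$-action is mixing along $M$.*

Use the maximum norm. For each integer $k\neq0$ and each $t\in\mathbb Z^r$, the set $\{h:kh+t\in M\}$ has density zero. So (H) holds with $|h|>R$ in place of $h>R$. Steps 1–3 now apply to the shift action on $\{0,1\}^{\mathbb Z^r}$, with $\sum i|h_i|$ in place of $\sum ih_i$ and $|m|>R_\ell$ in place of $m>R_\ell$.

## References

These are cited for credit only. No result from them is used in the proofs.

1. V. V. Ryzhikov, *Множества перемешивания и жесткость преобразований* (Mixing sets and rigidity of transformations), arXiv, April 2021.
2. E. H. el Abdalaoui and T. Adams, *Mixing sequences for non-mixing transformations and group actions*, arXiv preprint.
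3. M. G. Nadkarni, *Spectral Theory of Dynamical Systems*, Birkhäuser, 1998.
4. G. Matheron, *Random Sets and Integral Geometry*, Wiley, 1975.
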